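\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cO{\mathcal O}\def\ii{\sqrt{-1}}\def\hc{\hat c_1}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Gamma Conjecture I in Picard rank one]{Weighted Grassmannians, Mellin--Barnes integrals, and the failure of Gamma Conjecture I for Fano orbifolds of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjecture $\cO$ and Gamma Conjecture I are known to fail for some toric Fano manifolds of Picard rank two. We examine whether they can be restored by assuming Picard rank one, or by assuming that a K\"ahler--Einstein metric exists.

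We first compute the spectrum of quantum multiplication by $c_1$ for two families of weighted Grassmannians. These are terminal $\Q$-factorial Fano varieties with class group $\Z$. The first family violates Conjecture $\cO$. The second satisfies Conjecture $\cO$ and violates Gamma Conjecture I.

We then construct smooth K\"ahler--Einstein Fano manifolds of every index for which both Conjecture $\cO$ and the limit formula for the Gamma class fail. The case of smooth varieties of Picard rank one remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent1.1 {\bf Background.} Let $X$ be a Fano manifold of index $\iota$. Denote by $\hc$ the operator of small quantum multiplication by $c_1(X)$, with all Novikov variables equal to $1$, and by $\rho$ its spectral radius. Galkin, Golyshev and Iritani \cite{GGI} proposed two conjectures.

\emph{Conjecture $\cO$} asserts that $X$ has \emph{Property $\cO$}: the number $\rho$ is a simple eigenvalue of $\hc$, and every eigenvalue $u$ with $|u|=\rho$ satisfies $u^\iota=\rho^\iota$.

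\emph{Gamma Conjecture I} asserts that, if $X$ has Property $\cO$, then Givental's $J$-function along the anticanonical line recovers the Gamma class:
\begin{equation}\label{limit}
\lim_{t\to+\infty}[J_X(t)]=[\widehat\Gamma_X]\quad\text{in }\P(H^\bullet(X,\C)).
\end{equation}
See \cite[Corollary 3.6.9]{GGI} for this form of the conjecture. Both statements make sense for Fano orbifolds, using orbifold quantum cohomology \cite{AGV} and the orbifold Gamma class \cite{Iri}.

The conjectures hold for Grassmannians \cite{GGI}, Fano threefolds of Picard rank one \cite{GZ}, Fano complete intersections in projective space \cite{GI,SS,Ke}, and flag varieties \cite{CL,Chow}. They are false in general. Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} proved that the toric manifold $\P_{\P^n}(\cO\oplus\cO(n))$, $n\geq3$, violates Conjecture $\cO$ for odd $n$ and Gamma Conjecture I for even $n$.

\medskip
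\noindent1.2 {\bf The Main Problem.} In these counterexamples the failure comes from a birational contraction. For even $n$, the left-hand side of \eqref{limit} is the class of a sheaf supported on the exceptional divisor, and \eqref{limit} becomes true after a change of the K\"ahler parameter \cite{GHIKLS}. Moreover, the automorphism group is not reductive, so there is no K\"ahler--Einstein metric.

In Picard rank one there is no birational contraction, and the only K\"ahler parameter rescales $t$. This leads to the following question.

\smallskip
{\bf Main Problem:} \emph{do Conjecture $\cO$ and Gamma Conjecture I hold for Fano varieties of Picard rank one? Do they hold for K\"ahler--Einstein Fano manifolds?}
\smallskip

We know of no earlier counterexample in either class.

\medskip
\noindent1.3 {\bf Main results.} Let $a\in\{\frac12,1\}$ and let $N$ be even. Consider the weighted Grassmannian $X_{a,N}$ of $2$-planes in $\C^{N+1}$, in the sense of Corti and Reid \cite{CR}, with weights
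\begin{equation}\label{weights}
(w_0,\dots,w_N)=(-a,\ \underbrace{a+1,\dots,a+1}_{N-2},\ a+2,\ a+2).
\end{equation}

\begin{thm}\label{main}
For all sufficiently large even $N$, the variety $X_{a,N}$ is a terminal $\Q$-factorial Fano variety of dimension $2N-2$, with cyclic quotient singularities and class group $\Z$. The operator $\hc$ on its orbifold cohomology has simple spectrum, and the limit formula \eqref{limit} is false. Moreover:
\begin{enumerate}
\item for $a=\frac12$, the spectral radius is not an eigenvalue, so that Conjecture $\cO$ fails;
\item for $a=1$, Property $\cO$ holds, so that Gamma Conjecture I fails.
\end{enumerate}
\end{thm}

The whole spectrum is given explicitly in Theorem \ref{spectrum}.

\begin{thm}\label{KE}
For every $p\geq1$ there is a smooth K\"ahler--Einstein Fano manifold of index $p$ and dimension $12p-3$ which satisfies neither Property $\cO$ nor \eqref{limit}.
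\end{thm}

Theorem \ref{KE} answers the second question. Theorem \ref{main} answers the first one in the class of terminal $\Q$-factorial varieties, where the Fano varieties of the minimal model program lie. It does not answer it for smooth varieties: our examples are singular in codimension six (see Remark \ref{smooth}).

\medskip
\noindent1.4 {\bf Method and earlier work.} As in \cite{GHIKLS}, we compare $\rho$ with the growth rate $T$ of the regularized quantum period. The new point is that one negative weight forces $T<\rho$, even though there is no contraction.

We write certain components of the $J$-function in terms of Mellin--Barnes integrals, and read off eigenvalues from their saddle points. This way of treating alternating sums of factorials goes back to de Bruijn \cite{dB}. The passage from growth rates to eigenvalues uses the Laplace transform of the quantum differential equation, as in \cite{Dub} and \cite[Section 3.7]{GGI}. The manifolds of Theorem \ref{KE} are a symmetrized version of those of \cite{GHIKLS}.

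\medskip
\noindent1.5 {\bf Plan of the paper.} Section \ref{s2} relates the eigenvalues of $\hc$ to the growth of the $J$-function. Section \ref{s3} describes $X_{a,N}$ and its $J$-function. Section \ref{s4} contains the integral representations and their asymptotics. Theorem \ref{main} is proved in Section \ref{s5}, and Theorem \ref{KE} in Section \ref{s6}.

\section{$J$-function and spectrum of $\hc$}\label{s2}

\subsection{Notations and conventions} Let $X$ be a Fano orbifold of dimension $n$. Its index $\iota$ is the largest integer dividing $-K_X$ in the Picard group of the orbifold. Let $H$ be its even Chen--Ruan cohomology, with Poincar\'e pairing $(\,,)$ and an arbitrary norm. Let $\mu$ be the operator multiplying a homogeneous class by half its orbifold degree. The eigenvalues of $\mu$ lie in $[0,n]$. The operator $\hc$ is self-adjoint and defined over $\Q$.

Set $J(t):=J_X(c_1\log t,z=1)$. The \emph{quantum period} $G(t)=\sum_eG_et^e$ is the coefficient of the unit class in $J(t)$. Following \cite{GHIKLS}, put
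\[
T:=\limsup_{e\to\infty}|e!\,G_e|^{1/e}.
\]
The only property of $\widehat\Gamma_X$ that we use is that its coefficient of the unit class is non-zero.

Along the anticanonical line, the quantum differential equation reads
\begin{equation}\label{qde}
t\frac{dv}{dt}=(t\,\hc+\mu-n)\,v .
\end{equation}
Its solutions are $v_\alpha=t^{\mu-n}s_\alpha$ with $\alpha\in H$, where
\[
s_\alpha=t^{c_1}\alpha+\sum_{\beta\ne0}\sum_b t^{c_1\cdot\beta}\Big\langle\frac{t^{c_1}\alpha}{1-\psi},\phi_b\Big\rangle_{0,2,\beta}\phi^b,
\]
and $(\phi_b)$, $(\phi^b)$ are dual bases. They satisfy $(v_\alpha,1)=(\alpha,J)$; see \cite{GGI,Iri}. If $\alpha$ lies in the untwisted sector and $c_1\cup\alpha=0$, then $v_\alpha$ is a Laurent series in $t$, by the Dimension Axiom.

\subsection{From growth to eigenvalues, and back}

\begin{lem}\label{borel}
Let $\alpha$ be an untwisted class with $c_1\cup\alpha=0$, and write $(\alpha,J)=\sum_{d\geq0}y_dt^{\iota d}$. Assume that
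\[
(\iota d)!\,y_d\sim C\,d^\gamma\,\omega^d,\qquad d\to\infty,
\]
with $C,\omega\in\C^*$ and $\gamma\in\R$. Then every $\iota$-th root of $\omega$ is an eigenvalue of $\hc$.
\end{lem}
\begin{proof}
Write $v_\alpha=\sum v_et^e$. Equation \eqref{qde} gives $(e+n-\mu)v_e=\hc v_{e-1}$. Hence $V(t):=\sum_{e\geq0}e!\,v_et^e$ converges near $0$ and satisfies
\[
(1-t\,\hc)\,t\frac{dV}{dt}=(t\,\hc+\mu-n)V+(n-\mu)v_0 .
\]
So $V$ continues analytically along any path in $\C^*$ which avoids the reciprocals of the eigenvalues of $\hc$.

We have $(V,1)=\sum(\iota d)!\,y_dt^{\iota d}$. By Fabry's ratio theorem \cite{Bie}, this series is singular at each point $t_0$ with $t_0^{\iota}=\omega^{-1}$. If $1/t_0$ were not an eigenvalue, we could continue $V$ to $t_0$ along a path inside the disc of convergence of $(V,1)$. This is a contradiction.
\end{proof}

\begin{lem}\label{growth}
If $\hc$ has an eigenvalue $u$ with $\re u>T$, then $G(t)/\|J(t)\|\to0$ as $t\to+\infty$. In particular, \eqref{limit} is false.
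\end{lem}
\begin{proof}
Since $|G(t)|\leq e^{(T+o(1))t}$, it suffices to show that $\|J(t)\|\geq e^{(\re u-o(1))t}$.

By the block-diagonalization theorem \cite[\S12]{Was}, there is a gauge transformation $v=P(t)\tilde v$ on a half-line $t\geq t_0$, with $P(t)\to{\rm id}$, which turns \eqref{qde} into $\tilde v'=(\hc+B(t))\tilde v$. Here $B(t)=O(1/t)$ preserves the generalized eigenspaces of $\hc$.

These eigenspaces are mutually orthogonal ideals, and the projection of $1$ to each of them is a non-zero idempotent. Hence the generalized $u$-eigenspace contains a vector $\xi$ with $(\xi,1)\neq0$. For large $t$, consider the solution with $\tilde v(t)=\xi$. Gronwall's inequality gives $\|\tilde v(t_0)\|\leq e^{-(\re u-o(1))t}$. This solution is therefore $v_\alpha$, for a class $\alpha=\alpha(t)$ satisfying the same bound. Since $(\alpha(t),J(t))=(P(t)\xi,1)\to(\xi,1)\ne0$, the claim follows.
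\end{proof}

\section{Weighted Grassmannians}\label{s3}

In Sections \ref{s3}--\ref{s5} we fix $a\in\{\frac12,1\}$, an even integer $N=2r\geq14$, and the weights \eqref{weights}.

\subsection{Geometry and cohomology}
\begin{defn}
The orbifold $X=X_{a,N}$ is the quotient by $\C^*$ of the punctured affine cone over ${\rm Gr}(2,N+1)$, where the Pl\"ucker coordinate $p_{ij}$ has weight $w_i+w_j$.
\end{defn}

For $i\neq j$, the weights $w_i+w_j$ belong to $\{1,2,2a+2,2a+3,2a+4\}$. They are positive integers, so $X$ is projective.

We also need $X$ as a GIT quotient of the space $V$ of $2\times(N+1)$ matrices.
\begin{itemize}
\item If $a=1$, let $(g,s)\in\mathsf G=SL_2\times\C^*$ act on the $i$-th column by $s^{w_i}g$, and put $\theta(g,s)=s$.
\item If $a=\frac12$, let $g\in\mathsf G=GL_2$ act on the $i$-th column by $(\det g)^{w_i-1/2}g$, and put $\theta=\det$.
\end{itemize}
In both cases the $\theta$-semistable points are the matrices of rank two. They are all stable, and $X=[V^s/\mathsf G]$.

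Write $H^\bullet(B\mathsf G,\Q)=\Q[h,\sigma^2]$, where $h$ corresponds to $\theta$. The weights of $V$ are then $w_ih\pm\sigma$, and the roots of $\mathsf G$ are $\pm2\sigma$.

\begin{prop}\label{geom}\quad
\begin{enumerate}
\item The coarse space of $X$ is a terminal $\Q$-factorial Fano variety with class group $\Z h$. We have $c_1=\iota h$, where $\iota=2\sum_{i=0}^Nw_i=(2a+2)N+4-2a$.
\item The map $\Q[h,\sigma^2]\to H^\bullet(X,\Q)$ is bijective in cohomological degrees $\leq2N-2$.
\item We have $\dim H=r\iota$.
\end{enumerate}
\end{prop}
\begin{proof}
The chart $p_{ij}\neq0$ is the quotient of $\C^{2N-2}$ by the cyclic group of order $w_i+w_j\leq6$. The weights of the action are $w_l-w_i$ and $w_l-w_j$, for $l\neq i,j$. There are three cases.
\begin{itemize}
\item If $\{w_i,w_j\}=\{-a,a+1\}$, the group is trivial.
\item If $w_i=w_j=a+1$, the order is $2a+2\leq 4$. Six weights are congruent to $1$, and the others are $0$.
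\item If $w_i$ or $w_j$ equals $a+2$, at least $N-3$ weights equal $-1$.
\end{itemize}
So every non-trivial element has age at least $\min(\frac64,\frac{N-3}6)>1$. By the Reid--Tai criterion \cite{Reid}, the singularities are terminal. Quotient singularities are $\Q$-factorial.

The set $V\setminus V^s$ has complex codimension $N$. This gives (2), and it identifies the class group with the character group $\Z\theta$. The class $c_1$ is the sum of the weights of $V$. This proves (1).

The diagonal torus acts on $X$ with one fixed point for each pair $i<j$. On the coarse space of the inertia stack, which is a projective orbifold, it thus has
\[
\sum_{i<j}(w_i+w_j)=N\sum_iw_i=r\iota
\]
fixed points. A generic component of the moment map is a Morse function with even indices, and (3) follows.
\end{proof}

\subsection{The $J$-function} We use the following consequence of Webb's abelianization formula \cite{Webb} and of Zhou's wall-crossing theorem \cite{Zhou}.

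\begin{thm}[\cite{Webb,Zhou}]\label{mirror}
Let $V$ be a representation of a connected reductive group $\mathsf G$ with maximal torus $\mathsf T$. Let $\theta$ be a character for which semistability equals stability, both for $\mathsf G$ and for $\mathsf T$, and assume that $[V^s/\mathsf G]$ is proper. Let $\chi$ run through the weights of $V$, and $\nu$ through the roots of $\mathsf G$.

Call a rational cocharacter $\beta$ of $\mathsf T$ \emph{effective} if the sum of the weight spaces with $\chi(\beta)\in\Z_{\geq0}$ contains a $\mathsf T$-semistable point. Assume that $|\beta|:=\sum_\chi\chi(\beta)>1$ for every effective $\beta\neq0$. Then the untwisted component of $J(t)$ equals
\[
t^{c_1}\sum_{\beta}t^{|\beta|}\prod_\nu\frac{\Gamma(1+\nu+\nu(\beta))}{\Gamma(1+\nu)}\prod_\chi\frac{\Gamma(1+\chi)}{\Gamma(1+\chi+\chi(\beta))},
\]
the sum being over the effective integral cocharacters.
\end{thm}

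The condition $|\beta|>1$ ensures that the mirror map is trivial. The poles along the roots cancel within each Weyl orbit.

In our case no weight is proportional to $h$, so the stability assumption holds for $\mathsf T$. Write $d=h(\beta)$ and $m=\sigma(\beta)$. Then $\beta$ is effective if and only if
\begin{equation}\label{eff}
w_id+m,\ w_jd-m\in\Z_{\geq0}\quad\text{for some $i,j$ (possibly equal) with }w_i+w_j>0 .
\end{equation}
For $\beta\neq0$ this forces $d\geq\frac16$, so that $|\beta|=\iota d>1$. The cocharacter $\beta$ is integral if and only if $d\in\Z$ and $m\in ad+\Z$.

For an integer $d\geq1$, define
\[
g_d(s):=\frac{\Gamma(ad+s)\,\Gamma(ad-s)}{\prod_{i=1}^N\Gamma(1+w_id+s)\,\Gamma(1+w_id-s)},\qquad
S_d(\sigma):=\sum_{m\in ad+\Z}(m+\sigma)\,g_d(m+\sigma),
\]
\begin{equation}\label{Fd}
F_d(\sigma):=-\sigma\Big(\frac{\pi\sigma}{\sin\pi\sigma}\Big)^{N-1}S_d(\sigma).
\end{equation}
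Set also $F_0:=1$. By the reflection formula and Stirling's formula,
\begin{equation}\label{bound}
|g_d(s)|\leq C_d\,|s|^{-\iota d-N-1}e^{(N-1)\pi|\im s|}
\end{equation}
whenever $s$ stays at a fixed positive distance from $ad+\Z$. Hence $S_d$ is an odd meromorphic function of period $1$, with at most simple poles at the integers.

\begin{prop}\label{comp}
For $0\leq l\leq r-1$ there is an untwisted class $\alpha_l$, with $c_1\cup\alpha_l=0$, such that
\[
(\alpha_l,J)=\sum_{d\geq0}\big([\sigma^{2l}]F_d\big)\,t^{\iota d}.
\]
For $l=0$ this series is the quantum period.
\end{prop}
\begin{proof}
By Proposition \ref{geom}(2), setting $h=0$ and taking the coefficient of $\sigma^{2l}$ is a well-defined functional on $H^\bullet(X)$. It vanishes on multiples of $h$. So it is the pairing with a class $\alpha_l$ such that $h\cup\alpha_l=0$.

At $h=0$, the summand of Theorem \ref{mirror} indexed by $(d,m)$ is $t^{\iota d}$ times
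\begin{equation}\label{term}
(-1)^{2m}\,\frac{m+\sigma}{\sigma}\Big(\frac{\pi\sigma}{\sin\pi\sigma}\Big)^{N+1}\prod_{i=0}^N\prod_{\pm}\frac1{\Gamma(1+w_id\pm(m+\sigma))}.
\end{equation}
For $d=0$, only $m=0$ is effective. Let $d\geq1$, and suppose that an integral $(d,m)$ is not effective. By \eqref{eff}, we have $w_jd-|m|<0$ for all $N+1$ indices $j$, so \eqref{term} is divisible by $\sigma^N$. As $2l<N$, we may sum over all $m\in ad+\Z$.

By the reflection formula, the two factors with $i=0$ in \eqref{term} have product
\[
-(-1)^{2m}\,\frac{\sin^2\pi\sigma}{\pi^2}\,\Gamma(ad+m+\sigma)\,\Gamma(ad-m-\sigma).
\]
The sum over $m$ is therefore \eqref{Fd}.
\end{proof}

\subsection{The quantum period} Put
\[
\lambda_*:=(2a)^{2a}\prod_{i=1}^N(w_i-a)^{a-w_i}(w_i+a)^{-a-w_i},\qquad
\varepsilon:=\prod_{i=1}^N\frac{w_i-a}{w_i+a}<2^{1-N}.
\]

\begin{prop}\label{period}
We have $(T/\iota)^\iota\leq\lambda_*(1-\varepsilon)^{-2a}$.
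\end{prop}
\begin{proof}
The pole of $S_d$ at $0$ comes from the terms $m=\pm(ad+j)$, with $0\leq j\leq d$. Taking residues, we find
\[
G_{\iota d}=F_d(0)=\sum_{j=0}^d\frac{(-1)^j\,2(ad+j)\,(2ad+j-1)!}{j!\,\prod_{i=1}^N((w_i+a)d+j)!\,((w_i-a)d-j)!}.
\]
The product in the denominator is at least $\varepsilon^{-j}$ times its value at $j=0$. We also have $ad+j\leq3ad$ and $\sum_{j\geq0}\binom{2ad+j-1}j\varepsilon^j=(1-\varepsilon)^{-2ad}$. Hence
\[
|G_{\iota d}|\leq\frac{3\,(2ad)!\,(1-\varepsilon)^{-2ad}}{\prod_{i=1}^N((w_i+a)d)!\,((w_i-a)d)!}.
\]
The claim follows from Stirling's formula.
\end{proof}

\section{Mellin--Barnes integrals and their asymptotics}\label{s4}

\subsection{Integral representations} For $1\leq k\leq r-1$ and $d\geq1$, set
\[
L_k(d):=\int_{\im s=1}s\,g_d(s)\,e^{2\pi\ii ks}\,ds .
\]

\begin{prop}\label{MB}
There is a linear combination $\alpha$ of $\alpha_0,\dots,\alpha_{r-1}$ such that, for all $d\geq1$, the coefficient of $t^{\iota d}$ in $(\alpha,J)$ equals $(-1)^{2akd}L_k(d)$.
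\end{prop}
\begin{proof}
The function $P_d(\sigma):=\sin^2(\pi\sigma)S_d(\sigma)$ is entire, odd and of period $1$. By \eqref{bound}, it is $O(e^{(N+1)\pi|\im\sigma|})$. So it lies in the span of the functions $\sin2\pi j\sigma$, with $1\leq j\leq r$.

By Vandermonde's determinant, an element of this span is determined by its Taylor coefficients of orders $1,3,\dots,2r-1$. We have
\[
P_d=-\pi^2\sigma\Big(\frac{\sin\pi\sigma}{\pi\sigma}\Big)^{N+1}F_d .
\]
Thus any fixed linear functional of $P_d$ is a linear combination of the numbers $[\sigma^{2l}]F_d$, $0\le l\leq r-1$, with coefficients independent of $d$. Apply this to the functional
\[
\int_{\ii}^{1+\ii}\frac{P_d(\sigma)}{\sin^2\pi\sigma}\,e^{2\pi\ii k\sigma}\,d\sigma .
\]
Unfolding the sum over $m$ shows that it equals $(-1)^{2akd}L_k(d)$.
\end{proof}

\subsection{Saddle points} In the upper half-plane, with principal logarithms, define
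\[
\ell_w(\zeta):=(w+\zeta)\log(w+\zeta)+(w-\zeta)\log(w-\zeta),\qquad
\Phi:=\ell_a-\sum_{i=1}^N\ell_{w_i}.
\]
For $\tau>0$, put
\[
\varphi(\tau):=\sum_{i=1}^N\arctan\frac\tau{w_i}-\arctan\frac\tau a .
\]
A direct computation gives
\begin{equation}\label{Phi}
\Phi(\ii\tau)=2\tau\varphi(\tau)-\sum_{i=0}^Nw_i\log(w_i^2+\tau^2),\qquad
\Phi'(\ii\tau)=-2\ii\varphi(\tau).
\end{equation}
We have $\varphi(0)=0$ and $\varphi(+\infty)=(r-\frac12)\pi$. For $1\leq k\leq r-1$, let $\tau_k$ be the smallest positive solution of $\varphi(\tau)=k\pi$. Then $\ii\tau_k$ is a critical point of $\Phi(\zeta)+2\pi\ii k\zeta$.

From $N\arctan(\tau/3)-\pi/2<\varphi(\tau)<N\tau/(a+1)$ we obtain
\begin{equation}\label{tau}
\tau_*:=\frac{\pi(a+1)}N<\tau_1<\dots<\tau_{r-1},\qquad\tau_1=O(1/N).
\end{equation}

\begin{lem}\label{descent}
Let $\zeta=x+\ii\tau$, with $x\geq0$ and $\tau\geq\tau_*$. Then
\[
\frac{\partial}{\partial x}\re\Phi(\zeta)\leq-\Big(\frac{3\pi}5-1\Big)\frac{2ax}{|a^2-\zeta^2|}.
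\]
\end{lem}
\begin{proof}
We have
\[
\frac{\partial}{\partial x}\re\ell_w(\zeta)=\artanh\frac{2wx}{w^2+|\zeta|^2}.
\]
Set $R:=|a^2-\zeta^2|$. Since $b\leq\artanh b\leq b/\sqrt{1-b^2}$ for $0\le b<1$, we get
\[
\frac{\partial}{\partial x}\re\Phi\leq2x\Big(\frac aR-\sum_{i=1}^N\frac{w_i}{w_i^2+|\zeta|^2}\Big).
\]
The identity $R^2=(|\zeta|^2-a^2)^2+4a^2\tau^2$ shows that $|\zeta|^2\leq a^2+R$ and $R\geq2a\tau_*$. Moreover $\tau_*\leq\frac12$, so that $a^2+2a\tau_*\leq w_i^2$ for $i\geq1$. Hence
\[
\frac{w_i}{w_i^2+|\zeta|^2}\geq\frac aR\cdot\frac{2\tau_*w_i}{w_i^2+a^2+2a\tau_*}\geq\frac aR\cdot\frac{\tau_*}{w_i}.
\]
Finally, $\sum_{i\geq1}\tau_*/w_i\geq\pi\frac{a+1}{a+2}\geq\frac{3\pi}5$.
\end{proof}

Define
\begin{equation}\label{lambda}
\lambda_k:=(-1)^{2ak}\prod_{i=0}^N(w_i^2+\tau_k^2)^{-w_i},\qquad1\leq k\leq r-1 .
\end{equation}

\begin{prop}\label{eig}
For $1\leq k\leq r-1$, every solution $u$ of $(u/\iota)^\iota=\lambda_k$ is an eigenvalue of $\hc$. Moreover, $|\lambda_1|>|\lambda_2|>\dots>|\lambda_{r-1}|$.
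\end{prop}
\begin{proof}
The function $g_d$ is holomorphic in the upper half-plane. By \eqref{bound}, we may move the contour of $L_k(d)$ to $\im s=d\tau_k$. Put $s=d\zeta$. All the arguments of the Gamma functions now have imaginary part $\pm d\tau_k$, so Stirling's formula holds uniformly on the contour:
\[
g_d(d\zeta)=(2\pi)^{1-N}d^{-N-1}\Big(\frac ed\Big)^{\iota d}\,e^{d\Phi(\zeta)}\prod_{i=0}^N(w_i^2-\zeta^2)^{-1/2}\,\big(1+O(1/d)\big).
\]
The amplitude $\zeta\prod_i(w_i^2-\zeta^2)^{-1/2}$ is integrable along the line $\im\zeta=\tau_k$, and it does not vanish at $\ii\tau_k$. On this line $\re\Phi$ is even in $\re\zeta$. By Lemma \ref{descent}, it decreases strictly away from $\ii\tau_k$, where its second derivative is negative.

Laplace's method and \eqref{Phi} therefore give
\[
(\iota d)!\,(-1)^{2akd}L_k(d)\sim C\,d^{\gamma}\,(\iota^\iota\lambda_k)^d,
\]
for some $C\neq0$ and $\gamma\in\R$. The first claim follows from Proposition \ref{MB} and Lemma \ref{borel}.

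For the second claim, differentiate $-\sum_{i=0}^Nw_i\log(w_i^2+\tau^2)$ with respect to $\tau^2$. The result is
\[
\frac a{a^2+\tau^2}-\sum_{i=1}^N\frac{w_i}{w_i^2+\tau^2}.
\]
It is negative, because the $i$-th term of the sum is at least $a/w_i\geq\frac15$ times the first term.
\end{proof}

\section{The spectrum of $\hc$, and proof of Theorem \ref{main}}\label{s5}

Proposition \ref{eig} provides $(r-1)\iota$ of the $r\iota$ eigenvalues. We obtain the remaining ones by Galois conjugation. Throughout this section, $N$ is large.

\subsection{The real saddle point} Define $E,B\in\Q[y]$ by
\[
q(\zeta):=\prod_{i=0}^N(w_i+\zeta)=E(\zeta^2)+\zeta B(\zeta^2).
\]
The polynomial $B$ is monic of degree $r$. Since $2w_i\in\Z$, four times any root of $B$ is an algebraic integer.

For $\tau>0$ we have $q(\ii\tau)=-|q(\ii\tau)|\,e^{\ii\varphi(\tau)}$. Hence the numbers $y_k:=-\tau_k^2$, with $1\leq k\leq r-1$, are roots of $B$, and
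\[
-E(y_k)=(-1)^k\prod_{i=0}^N(w_i^2+\tau_k^2)^{1/2}.
\]
Comparison with \eqref{lambda} gives $\lambda_k=\Lambda(y_k)$, where
\[
\Lambda(y):=(-E(y))^{2a}\prod_{i=1}^N(w_i^2-y)^{-w_i-a}\in\Q(y).
\]
Let $y_0$ be the remaining root of $B$, and set $\lambda_0:=\Lambda(y_0)$.

\begin{lem}\label{real}
We have $0<a^2-y_0\leq4(9/11)^N$. Moreover, $\lambda_0/\lambda_*\to1$ as $N\to\infty$.
\end{lem}
\begin{proof}
For $0<\zeta\leq a$, the sign of $B(\zeta^2)=(q(\zeta)-q(-\zeta))/2\zeta$ is that of
\[
\prod_{i=1}^N\frac{w_i-\zeta}{w_i+\zeta}-\frac{a-\zeta}{a+\zeta}.
\]
On $[a/2,a]$ the product is at most $(9/11)^N$. So this expression is negative at $\zeta=a/2$ and positive at $\zeta=a$. It vanishes at some $\zeta_0$ with $0<a-\zeta_0\leq2a(9/11)^N$, and $y_0=\zeta_0^2$. This gives the first claim.

Since $E(y_0)=q(-\zeta_0)$, we have
\[
\lambda_0=(a+\zeta_0)^{2a}\prod_{i=1}^N(w_i-\zeta_0)^{a-w_i}(w_i+\zeta_0)^{-a-w_i}.
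\]
As $N(a-\zeta_0)\to0$, the second claim follows.
\end{proof}

\begin{thm}\label{spectrum}
For large even $N$, the numbers $\lambda_0,\dots,\lambda_{r-1}$ are distinct and non-zero, and
\[
\det(u-\hc)=\prod_{k=0}^{r-1}\big(u^\iota-\iota^\iota\lambda_k\big).
\]
\end{thm}
\begin{proof}
By Lemma \ref{real}, the algebraic integer $4(a^2-y_0)$ lies strictly between $0$ and $1$. So $y_0$ is irrational, and it is Galois conjugate to some $y_k$ with $k\geq1$. Then $\lambda_0$ is conjugate to $\lambda_k$. The polynomial $\det(u-\hc)$ has rational coefficients, and it is divisible by $u^\iota-\iota^\iota\lambda_k$ by Proposition \ref{eig}. Hence it is divisible by $u^\iota-\iota^\iota\lambda_0$.

Suppose that $\lambda_0=\lambda_l$ for some $l\geq1$. Since $\lambda_1,\dots,\lambda_{r-1}$ are distinct, $\{y_0,y_l\}$ is the only pair of roots of $B$ on which $\Lambda$ takes equal values. This pair is therefore stable under the Galois group. It follows that $16(a^2-y_0)(a^2-y_l)$ is a positive integer. On the other hand,
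\[
|y_l|\leq\sum_{k\geq1}|y_k|=y_0+\sum_{i<j}w_iw_j=O(N^2).
\]
By Lemma \ref{real}, this integer is $O(N^2(9/11)^N)$, which is impossible for large $N$.

We have thus found $r\iota$ distinct eigenvalues. By Proposition \ref{geom}(3), there are no others.
\end{proof}

\subsection{Proof of Theorem \ref{main}} The geometric statements are contained in Proposition \ref{geom}. The spectrum is simple by Theorem \ref{spectrum}.

Since $\tau_1=O(1/N)$, formula \eqref{lambda} gives
\[
|\lambda_1|=(1+o(1))\,a^{2a}\prod_{i=1}^Nw_i^{-2w_i}.
\]
Therefore, for a constant $c>0$ depending only on $a$,
\begin{equation}\label{ratio}
\frac{|\lambda_1|}{\lambda_*}\sim c\,\kappa^N,\qquad
\kappa:=\frac{(2a+1)^{2a+1}}{(a+1)^{2a+2}}=
\begin{cases}32/27,&a=\frac12,\\ 27/16,&a=1.\end{cases}
\end{equation}
By Lemma \ref{real} and Proposition \ref{eig}, for large $N$ we have $|\lambda_1|>|\lambda_k|$ for all $k\neq1$. So $\rho=\iota|\lambda_1|^{1/\iota}$, and the eigenvalues of modulus $\rho$ are exactly the solutions of $(u/\iota)^\iota=\lambda_1$.

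If $a=\frac12$, then $\lambda_1<0$, and $\rho$ is not an eigenvalue. If $a=1$, then $\lambda_1>0$, and Property $\cO$ holds.

In both cases there is an eigenvalue $u$ with $\re u\geq\rho\cos(\pi/\iota)$. Proposition \ref{period} and \eqref{ratio} give
\[
T\leq\big(\kappa^{-1/(2a+2)}+o(1)\big)\,\rho .
\]
Since $\kappa>1$ and $\iota\to\infty$, we have $\re u>T$ for large $N$. By Lemma \ref{growth}, formula \eqref{limit} is false.\qed

\begin{rem}
The proof of Lemma \ref{growth} works along any ray $\arg t=\phi$, with $\hc$ replaced by $e^{\ii\phi}\hc$. This operator also has an eigenvalue of real part at least $\rho\cos(\pi/\iota)$. So no choice of complexified K\"ahler parameter restores \eqref{limit} for $X_{a,N}$.
\end{rem}

\begin{rem}\label{smooth}
Cutting $X_{a,N}$ by hypersurfaces so as to avoid its singularities does not give a smooth Fano example. The singular locus contains a copy of ${\rm Gr}(2,N-2)$, of dimension $2N-8$. A complete intersection disjoint from it needs at least $2N-7$ equations of degree at least $2a+2$. For large $N$, their total degree exceeds $\iota$.
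\end{rem}

\section{K\"ahler--Einstein manifolds, and proof of Theorem \ref{KE}}\label{s6}

For $p\geq1$, let $Y_p$ be the bundle of lines in $\cO(-4,0)^{\oplus p}\oplus\cO(0,-4)^{\oplus p}$ over $\P^{5p-1}\times\P^{5p-1}$. It is a toric manifold of dimension $12p-3$. Let $x,y$ be the hyperplane classes of the two factors, and let $\xi$ be the relative hyperplane class. The $12p$ toric divisors have classes $x$, $y$, $u:=\xi-4x$ and $v:=\xi-4y$, with multiplicities $5p$, $5p$, $p$ and $p$.

\begin{lem}
The manifold $Y_p$ is Fano of index $p$, and it admits a K\"ahler--Einstein metric.
\end{lem}
\begin{proof}
The classes $x,y,\xi$ form a nef basis of the Picard group, and
\[
c_1=p(5x+5y+u+v)=p(x+y+2\xi).
\]
This gives the first claim.

Consider the group of automorphisms of the fan generated by the permutations of divisors of equal class, and by the involution $x\leftrightarrow y$, $u\leftrightarrow v$. It has two orbits of rays, and its invariants in the Picard group have rank two. The character lattice is the kernel of the map $\Z^{12p}\to{\rm Pic}(Y_p)$, so it contains no non-zero invariant vector. By Batyrev and Selivanova \cite{BS}, a toric Fano manifold with this property is K\"ahler--Einstein.
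\end{proof}

\begin{proof}[Proof of Theorem \ref{KE}]
We use two consequences of the mirror theorem for toric Fano manifolds \cite{Bat,Giv}. First, $e!\,G_e$ is the constant term of the $e$-th power of a sum of $12p$ Laurent monomials, so that $T\leq12p$. Second, the small quantum cohomology, with Novikov variables equal to $1$, is
\[
A=\C[x,y,u,v]/\big(u+4x-v-4y,\ x^{5p}-u^{4p},\ y^{5p}-v^{4p},\ (uv)^p-1\big).
\]

The point $(x,y,u,v)=(s^4,s^{-4},s^5,s^{-5})$ lies in ${\rm Spec}\,A$ if $s^9(s+4)-4s-1=0$. This polynomial is positive at $s=-4$ and negative at $s=-3$, so it has a root in between. At this root $x>81$, $y>0$, and $\xi=v+4y=s^{-4}(4+1/s)>0$. Thus $\hc$ has a real eigenvalue larger than $81p>T$. By Lemma \ref{growth}, formula \eqref{limit} is false.

The involution $x\leftrightarrow y$, $u\leftrightarrow v$ acts on ${\rm Spec}\,A$ and preserves $c_1$. At a fixed point all four coordinates have modulus one, so that $|c_1|\leq12p<\rho$. Hence each eigenvalue of modulus $\rho$ is attained at two or more points of ${\rm Spec}\,A$. It is not simple, and Property $\cO$ fails.
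\end{proof}

\begin{thebibliography}{GHIKLS}
\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).
\bibitem[Bat]{Bat} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).
\bibitem[BS]{BS} V. Batyrev, E. Selivanova, \emph{Einstein--K\"ahler metrics on symmetric toric Fano manifolds}, J. Reine Angew. Math. 512 (1999).
\bibitem[Bie]{Bie} L. Bieberbach, \emph{Analytische Fortsetzung}, Springer, 1955.
\bibitem[dB]{dB} N. G. de Bruijn, \emph{Asymptotic Methods in Analysis}, North-Holland, 1958.
\bibitem[CL]{CL} D. Cheong, C. Li, \emph{On the Conjecture $\cO$ of GGI for $G/P$}, Adv. Math. 306 (2017).
\bibitem[Cho]{Chow} C. H. Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.
\bibitem[CR]{CR} A. Corti, M. Reid, \emph{Weighted Grassmannians}, in Algebraic Geometry: a volume in memory of Paolo Francia, de Gruyter, 2002.
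\bibitem[Dub]{Dub} B. Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in The Painlev\'e Property, Springer, 1999.
\bibitem[GGI]{GGI} S. Galkin, V. Golyshev, H. Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).
\bibitem[GHIKLS]{GHIKLS} S. Galkin, J. Hu, H. Iritani, H.-Z. Ke, C. Li, Z. Su, \emph{Revisiting Gamma conjecture I: counterexamples and modifications}, arXiv:2405.16979, to appear in Compositio Math.
\bibitem[GI]{GI} S. Galkin, H. Iritani, \emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. 83 (2019).
\bibitem[Giv]{Giv} A. Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998.
\bibitem[GZ]{GZ} V. Golyshev, D. Zagier, \emph{Proof of the gamma conjecture for Fano 3-folds of Picard rank 1}, Izv. Math. 80 (2016).
\bibitem[Iri]{Iri} H. Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).
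\bibitem[Ke]{Ke} H.-Z. Ke, \emph{Conjecture $\cO$ for projective complete intersections}, Int. Math. Res. Not. (2024).
\bibitem[Rei]{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, AMS, 1987.
\bibitem[SS]{SS} F. Sanda, Y. Shamoto, \emph{An analogue of Dubrovin's conjecture}, Ann. Inst. Fourier 70 (2020).
\bibitem[Was]{Was} W. Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.
\bibitem[Web]{Webb} R. Webb, \emph{Abelianization and quantum Lefschetz for orbifold quasimap $I$-functions}, Adv. Math. 439 (2024).
\bibitem[Zho]{Zhou} Y. Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022).
\end{thebibliography}

\end{document}
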